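\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}

\title{Systolic Groups are Asymptotically CAT(0)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract} \noindent We prove that every systolic group and every quadric group acts geometrically on a geodesic space whose asymptotic cones are all CAT(0). This answers a question of Kar, and it applies to all finitely presented $C(6)$ and $C(4)$--$T(4)$ groups and to all Artin groups of large type. \end{abstract}

\section{Introduction}

Non-positive curvature enters group theory in two ways. A metric condition, such as the CAT(0) inequality, compares distances with those of the Euclidean plane. A combinatorial condition, such as small cancellation, counts the cells around a vertex. Conditions of the second kind are much easier to verify, and it is an old problem to deduce one of the first kind from them.

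The best known combinatorial condition in high dimensions is that of a systolic complex, due to Januszkiewicz and \'Swi\k{a}tkowski \cite{JS} and to Haglund \cite{Ha}, and studied earlier through bridged graphs \cite{Ch}. Hoda's quadric complexes \cite{Ho} are the analogue with squares in place of triangles. A group is called systolic, or quadric, if it acts geometrically (properly and co-compactly) on such a complex. These groups resemble CAT(0) groups in many respects. However, the standard piecewise Euclidean metric on a systolic complex need not be CAT(0), and to my knowledge it is still open whether systolic groups are CAT(0).

In \cite{Kar}, Kar proposed a large scale form of the CAT(0) condition.

\begin{definition} A group is asymptotically CAT(0) if it acts geometrically on a geodesic metric space, every asymptotic cone of which is CAT(0). \end{definition}

She showed that a geodesic space has this property exactly when its triangles satisfy the CAT(0) inequality up to an error that is sublinear in their size. She asked whether all systolic groups are asymptotically CAT(0), and proved this for those with isolated flats, using relative hyperbolicity. Since then, the main new examples have been the colorable hierarchically hyperbolic groups. These were treated by Durham, Minsky and Sisto \cite{DMS}, with a definition that allows the space to be only roughly geodesic. We answer Kar's question with her original definition.

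\medskip

\noindent \textbf{Theorem A.} \textit{(Corollary \ref{groups}) Every systolic group is asymptotically CAT(0), and so is every quadric group.}

\medskip

The space is built from the complex alone, with no reference to the group.

\medskip

\noindent \textbf{Theorem B.} \textit{(Proposition \ref{basic}, Theorem \ref{cones}) Let $(X,d)$ be the 1-skeleton of a locally finite systolic or quadric complex. There is a proper geodesic space $Z\supset X$, all of whose asymptotic cones are CAT(0), such that $Z$ lies in a bounded neighbourhood of $X$ and $d/\sqrt2\leq d_Z\leq d$ on the vertices of $X$. The automorphism group of $X$ acts on $Z$ by isometries, and every geometric action on $X$ extends to a geometric action on $Z$.}

\medskip

Many groups are known to be systolic or quadric, and Theorem A applies to them all.

\medskip

\noindent \textbf{Theorem C.} \textit{(Corollary \ref{examples}) Groups with a finite $C(6)$, graphical $C(6)$ or $C(4)$--$T(4)$ presentation are asymptotically CAT(0). So are all Artin groups of large type.}

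\medskip

The remaining classical condition, $C(3)$--$T(6)$, is already known to give a CAT(0) metric \cite{Du}. The Artin groups of large type that are also of hyperbolic type are covered, in the roughly geodesic sense, by \cite{DMS}.

The proof has two halves. In Sections \ref{charts} and \ref{space} we construct $Z$, by attaching to $X$ a complex of `sheets' that records all flat patches of a fixed size. A sheet carries a norm that is Euclidean in one pair of opposite sectors and larger elsewhere. It is immediate that a straight segment in a flat region of $X$ can be traversed in $Z$ at about its Euclidean length. The difficulty is to show that no other route is shorter, since a small gain in each patch would add up to a linear error. We exclude all such gains at once, with a 1-Lipschitz function made from the distance functions of two distant vertices.

In Sections \ref{limits} and \ref{proof} we fill a simple geodesic triangle in an asymptotic cone of $Z$ by a limit of minimal disc diagrams. This limit is a CAT(0) space. We show that any rectifiable Jordan curve in a CAT(0) space is bordered, infinitesimally and almost everywhere, by a flat half-plane. The first half of the proof then forces the filling to preserve the lengths of such curves, and the CAT(0) inequality follows.

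Several ideas come from earlier work. Osajda and Przytycki \cite{OP} first read off Euclidean geodesics from flat discs in systolic complexes. Our twins are the vertices of Elsner's thickening of a flat \cite{El}, and Lemma \ref{directed} is the argument for directed geodesics in \cite{JS}. The sheets are a variant of the complex of collared tiles of Anderson and Putnam \cite{AP}. The plan of proving the CAT(0) inequality by filling simple triangles with discs is that of Lytchak and Wenger \cite{LW}, and Wenger \cite{We} applied it to asymptotic cones. We do not use their analytic theorems.

\section{Systolic and Quadric Graphs}

Throughout, $X$ is a connected, locally finite simplicial graph with edges of length 1 and metric $d$. We treat two cases together.

\begin{itemize}
\item[(T)] $X$ is the 1-skeleton of a systolic complex: a simply connected flag simplicial complex, in whose vertex links every cycle of length 4 or 5 has a chord.
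\item[(Q)] $X$ is the 1-skeleton of a quadric complex. By \cite{Ho}, this means that $X$ is hereditary modular in the sense of \cite{Ba}: it is bipartite and has no isometrically embedded cycle of length more than 4.
\end{itemize}

\noindent \textbf{Notation.} For a vertex $x$, put $b_x(v)=d(x,v)$. A neighbour $w$ of $v$ is an \emph{$x$-lower neighbour} if $b_x(w)=b_x(v)-1$. The interval $I(x,y)$ is the set of vertices $v$ with $b_x(v)+b_y(v)=d(x,y)$.

\medskip

A \emph{diagram} for a closed edge path $\gamma$ is a finite contractible planar 2-complex $\Delta$, with a map $\phi$ from its 1-skeleton to $X$ that takes edges to edges and the boundary circuit to $\gamma$. The cells are triangles in case (T) and squares in case (Q). We give them the metric of a regular Euclidean polygon of side 1. A diagram is \emph{minimal} if no diagram for $\gamma$ has fewer cells. We use the following standard facts, for which see \cite{Ch,JS} in case (T) and \cite{Ba,Ho} in case (Q).

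\begin{itemize}
\item[(F1)] In case (T), every cycle of length 4 or 5 in $X$ has a chord. In case (Q), every cycle of length 6 has a chord.
\item[(F2)] In case (T), let $\sigma$ be a clique on which $b_x$ is constant and positive. Then the common $x$-lower neighbours of the vertices of $\sigma$ form a non-empty clique. In case (Q), any three vertices have a median, that is, a vertex in all three intervals between them.
\item[(F3)] Every closed edge path has a diagram. In a minimal diagram, each interior vertex lies in at least 6 triangles, respectively 4 squares. Hence minimal diagrams are CAT(0).
\item[(F4)] A CAT(0) diagram with boundary length $L$ has at most $\kappa L^2$ cells, where $\kappa=1/6$ in case (T) and $\kappa=1/16$ in case (Q).
\end{itemize}

In case (T), (F4) is \cite[Lemma 3.4]{El}, applied to each disc component. In case (Q), the diagram has $L/2$ hyperplanes. Two of them cross at most once and no three cross pairwise, so Mantel's theorem bounds the number of squares by $(L/2)^2/4$.

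\begin{lemma}\label{directed} In case (T), suppose that every $y$-lower neighbour $w$ of a vertex $v$ satisfies $b_x(w)=b_x(v)+1$. Then $v\in I(x,y)$. \end{lemma}

\begin{proof} Put $k=b_x(v)$ and $m=b_y(v)$. Let $\sigma_0=\{v\}$, and let $\sigma_{i+1}$ be the clique of common $y$-lower neighbours of $\sigma_i$. Then $\sigma_m=\{y\}$, so it suffices to show that $b_x=k+i$ on $\sigma_i$. This is given for $i\leq1$.

Assume it for $i-1$ and $i$, and suppose that some $w\in\sigma_{i+1}$ has $b_x(w)\leq k+i$. There is a common $x$-lower neighbour $z$ of $\sigma_i$ that is equal or adjacent to $w$. Indeed, take $z=w$ if $b_x(w)<k+i$, and otherwise apply (F2) to $\sigma_i\cup\{w\}$. By (F2), $\sigma_{i-1}\cup\{z\}$ is a clique. Now $b_y$ is $m-i+1$ on $\sigma_{i-1}$ and $m-i-1$ at $w$, so $b_y(z)=m-i$. Thus $z\in\sigma_i$, which contradicts $b_x(z)=k+i-1$. \end{proof}

\noindent \textbf{The lattice.} We use coordinates in which the regular tiling of the Euclidean plane, by triangles or by squares, has vertex set $\Z^2$. The edges are in the directions $e_1=(1,0)$ and $e_2=(0,1)$, and also $e_1-e_2$ in case (T). Write $|\cdot|$ for the Euclidean norm, and $\|u-v\|$ for the graph distance between lattice points. Thus
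\[\begin{array}{lll}
\textrm{(T)} & |(a,b)|^2=a^2+ab+b^2, & \|(a,b)\|=\max(|a|,|b|,|a+b|),\\[2pt]
\textrm{(Q)} & |(a,b)|^2=a^2+b^2, & \|(a,b)\|=|a|+|b|.
\end{array}\]
A symmetry of the tiling takes any given vector to one with $a\geq b\geq0$.

A \emph{flat region} is an open subset $U$ of a minimal diagram, disjoint from the boundary circuit, together with an isometry onto an open convex subset of the tiled plane that matches the cells. We identify $U$ with its image, so that $\phi$ is defined on $U\cap\Z^2$.

\section{Distance Functions on Flat Patches}\label{charts}

The purpose of this section is to describe how $b_x$ can behave on an isometric copy of a piece of the lattice.

\begin{definition} A box is a product of two finite intervals of integers, and its interior points are those on none of its four sides. A chart is a map $\psi$ from a box to the vertices of $X$ such that $d(\psi(u),\psi(v))=\|u-v\|$ for all $u,v$. A twin of an interior point $c$ is a vertex of $X$ that is adjacent to $\psi(c')$ for every lattice neighbour $c'$ of $c$. \end{definition}

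In particular, $\psi(c)$ is a twin of $c$.

\begin{lemma}\label{twins} Let $c$ be an interior point for a chart $\psi$.
\begin{enumerate}
\item A vertex $z$ adjacent to the images of two opposite neighbours $c\pm e$ of $c$ is a twin of $c$.
\item If the value of $\psi$ at $c$ is changed to any twin of $c$, the result is a chart, and every interior point has the same twins as before.
\end{enumerate}
\end{lemma}

\begin{proof} (1) The cells around $c$ form a disc. Its boundary consists of two paths from $c-e$ to $c+e$, each of length 3 in case (T) and 4 in case (Q). The image of either path has no chord, and it avoids $z$ because none of its vertices is adjacent to both ends. With $z$ it forms a cycle, all of whose chords are at $z$. In case (T), applying (F1) to this 5-cycle and then to the remaining 4-cycle shows that $z$ is adjacent to both inner vertices of the path. In case (Q), the only possible chord joins $z$ to the middle vertex. So $z$ is adjacent to the images of all neighbours of $c$.

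(2) Let $z$ be a twin of $c$, and let $w\neq c$ be in the box. There are neighbours $c_\pm$ of $c$ with $\|c_\pm-w\|=\|c-w\|\pm1$. As $z$ is adjacent to both $\psi(c_+)$ and $\psi(c_-)$, we get $d(z,\psi(w))=\|c-w\|$. So the new map is a chart. Every interior point has a pair of opposite neighbours that does not include $c$, and by (1) this pair determines its twins. \end{proof}

For a vertex $x$ and an interior point $c$, define
\[h_x(c)=\min\{b_x(z)\ |\ z\textrm{ is a twin of }c\}.\]
This depends only on the values of $\psi$ at the neighbours of $c$, and it is within 2 of $b_x(\psi(c))$. Applying Lemma \ref{twins} to one interior point after another, we obtain a chart $\psi_x$, with the same twins as $\psi$, such that $b_x(\psi_x(c))=h_x(c)$ at all interior points. Hence $h_x$ changes by at most 1 along a lattice edge, and by exactly 1 in case (Q).

We say that $c$ is \emph{rising} for $x$ if $h_x(c-e_1)=h_x(c-e_2)=h_x(c)-1$, and \emph{falling} for $x$ if $h_x(c+e_1)=h_x(c+e_2)=h_x(c)-1$. The two notions are exchanged by the symmetry $u\mapsto-u$.

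\begin{lemma}\label{rising} Suppose that the lattice points of $c+[-1,1]^2$ are interior. If $c$ is rising for $x$, then so are $c+e_1$ and $c+e_2$. \end{lemma}

\begin{proof} By symmetry it is enough to treat $c+e_1$. Put $k=h_x(c)$, and let $u,v,w$ be the images under $\psi_x$ of $c-e_1$, $c$, $c+e_1$. Then $b_x(u)=k-1$ and $d(u,w)=2$.

Suppose that $b_x(w)\leq k$. In case (T), the $x$-lower neighbours of $v$ form a clique, so $b_x(w)=k$. By (F2), $v$ and $w$ have a common $x$-lower neighbour $z$, and $z$ is adjacent to $u$. In case (Q) we have $b_x(w)=k-1$, and we let $z$ be a median of $u,w,x$. In both cases $z$ is adjacent to $u$ and $w$, and $b_x(z)<k$. By Lemma \ref{twins}, $z$ is a twin of $c$, contrary to the definition of $h_x(c)$.

So $h_x(c+e_1)=k+1$. The point $c+e_1-e_2$ is adjacent to $c+e_1$ and to $c-e_2$, where $h_x$ takes the values $k+1$ and $k-1$. Therefore $h_x(c+e_1-e_2)=k$, and $c+e_1$ is rising. \end{proof}

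\begin{lemma}\label{interval} Let $\psi$ be a chart on $[-5,6]^2\cap\Z^2$. If $(-2,-2)$ is rising for $x$ and $(3,3)$ is falling for $y$, then $\psi(0)\in I(x,y)$. \end{lemma}

\begin{proof} By Lemma \ref{rising}, there are integers $k,m$ such that $h_x(i,j)=k+i+j$ and $h_y(i,j)=m-i-j$ on $[-2,3]^2$. For $c\in[-1,1]^2$, the vertex $\psi(c)$ is adjacent to $\psi_x(c\pm e_1)$, where $b_x$ takes the values $h_x(c)\pm1$. So $b_x(\psi(c))=h_x(c)$, and likewise $b_y(\psi(c))=h_y(c)$. Call $(b_x(z)-k,\,b_y(z)-m)$ the \emph{type} of a vertex $z$. Then $\psi(i,j)$ has type $(i+j,-i-j)$ for $|i|,|j|\leq1$.

In case (T), let $z$ be a $y$-lower neighbour of $\psi(0)$, and suppose that $b_x(z)\leq k$. By (F2), $z$ is adjacent to $\psi(e_1)$ and $\psi(e_2)$, so it has type $(0,-1)$. Then $z$ and $\psi(e_1-e_2)$ are distinct $x$-lower neighbours of $\psi(e_1)$, so they are adjacent. In the same way, $z$ is adjacent to $\psi(e_2-e_1)$. By Lemma \ref{twins}, $z$ is adjacent to $\psi(-e_1)$, which has type $(-1,1)$. This is impossible. So Lemma \ref{directed} applies to $\psi(0)$.

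In case (Q), suppose that $\psi(0)\notin I(x,y)$. A step from $\psi(0)$ towards a median of $\psi(0),x,y$ leads to a vertex $z$ of type $(-1,-1)$. Let $p$ be a median of $z,\psi(-e_1),x$, and let $q$ be a median of $z,\psi(e_2),y$. Then
\[z,\quad p,\quad \psi(-e_1),\quad \psi(e_2-e_1),\quad \psi(e_2),\quad q\]
is a closed path. Its vertices have the types $(-1,-1)$, $(-2,0)$, $(-1,1)$, $(0,0)$, $(1,-1)$, $(0,-2)$, so it is a 6-cycle. The only chord that these types allow joins $z$ to $\psi(e_2-e_1)$. By symmetry, $z$ is also adjacent to $\psi(e_1-e_2)$. But these two vertices are at distance 4. \end{proof}

The next proposition supplies charts. For systolic complexes, results of this kind are due to Elsner \cite{El}.

\begin{proposition}\label{flatX} There is a constant $C_0$ with the following property. If $p,q$ are lattice points and a flat region $U$ contains the $C_0$-neighbourhood of the segment $[p,q]$, then $d(\phi(p),\phi(q))=\|p-q\|$. \end{proposition}

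\begin{proof} We may assume that $q-p=(a,b)$ with $a,b\geq0$. Put $l=a+b=\|p-q\|$. Clearly $d(\phi(p),\phi(q))\leq l$.

Suppose first that $1\leq l\leq30$. There is a regular hexagon, respectively a square, $P$ that is a union of cells, has sides of length $l^2$, and has a boundary arc of length $l$ from $p$ to $q$. If $C_0$ is large, then $P\subset U$. The perimeter $L$ of $P$ is at least $4l^2$, and $P$ has exactly $\kappa L^2$ cells. If $d(\phi(p),\phi(q))<l$, a geodesic between these vertices splits $\phi(\partial P)$ into two closed paths, of lengths at most $L-1$ and $2l$. By (F3) and (F4), $\phi(\partial P)$ then has a diagram with at most $\kappa((L-1)^2+4l^2)<\kappa L^2$ cells. Substituting this diagram for $P$ contradicts minimality.

Now let $l$ be arbitrary. After enlarging $C_0$, the first step shows that $\phi$ is a chart on every box of side at most 12 that comes within distance 2 of $[p,q]$. Put $x=\phi(p-e_1-e_2)$. By Lemma \ref{twins}(2), $h_x(p)=2$ and $h_x(p-e_1)=h_x(p-e_2)=1$, so $p$ is rising for $x$. Choose a lattice path from $p$ to $q$, with steps $e_1$ and $e_2$, that stays within distance 2 of $[p,q]$. Applying Lemma \ref{rising} at each step gives $h_x(q)=2+l$. Hence $d(x,\phi(q))\geq2+l$, and $d(\phi(p),\phi(q))\geq l$. \end{proof}

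\section{The Space $Z$}\label{space}

\subsubsection*{The Construction}

Consider the grid of coordinate squares $u+[0,1]^2$, for $u\in\Z^2$. For a vertex, edge or square $F$ of this grid, let $F^+$ be the box $(F+[-5,5]^2)\cap\Z^2$. We form a square complex $Y$, which has a cell $(F,\psi)$, a copy of $F$, for each chart $\psi$ on $F^+$. Two pairs that differ by a translation of $\Z^2$ give the same cell. The faces of $(F,\psi)$ are the cells $(F',\psi|_{(F')^+})$, where $F'$ is a face of $F$.

Lengths in the cells of $Y$ are measured with the norm
\[N(a,b)=\max\left(|(a,b)|,\ |a-b|\right).\]
If $ab\geq0$, then $N(a,b)=|(a,b)|$. If $ab<0$, then $N(a,b)=|a|+|b|$. In all cases $N(a,b)\geq(|a|+|b|)/\sqrt2$.

Join each vertex $(\{0\},\psi)$ of $Y$ to the vertex $\psi(0)$ of $X$ by an arc of length 8. Let $Z$ be the union of $X$, $Y$ and these arcs, and let $d_Z$ be its length metric.

\subsubsection*{Extending Distance Functions}

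We extend $b_x$ to a function $m_x$ on $Z$. On the edges of $X$, let $m_x$ be the affine extension of $b_x$.

Given a chart, extend $h_x$ over each coordinate square whose corners are interior points, as follows. Cut the square along a diagonal for which the sum of the two end values is least, and extend affinely over the two triangles. The extension is continuous. On each triangle its gradient $g=(\partial_1h_x,\partial_2h_x)$ lies in $\{-1,0,1\}^2$, and in case (Q) it lies in $\{-1,1\}^2$. We observe that
\begin{equation}\label{corner}
\textrm{if }g=(1,1)\textrm{ on a triangle of }u+[0,1]^2,\textrm{ then }u+(1,1)\textrm{ is rising for }x.
\end{equation}
To see this, take $u=0$. If the triangle has vertices $e_1,e_2,(1,1)$, there is nothing to prove. If it has vertices $0,e_1,e_2$, the choice of diagonal gives $h_x(1,1)\geq h_x(0)+2$. For the other two triangles, $h_x(1,1)=h_x(0)+2$ directly. This equality forces $h_x(e_1)=h_x(e_2)=h_x(0)+1$, which proves (\ref{corner}).

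For a point $p$ of a cell $(F,\psi)$, define
\[m_x(p)=\min_{|t|\leq3}h_x\left(p+t(1,1)\right).\]
This involves only interior points of $F^+$, and the definitions agree on common faces. So $m_x$ is continuous on $Y$, and it is 1-Lipschitz in each coordinate. At a vertex $(\{0\},\psi)$ it is within $6+2=8$ of $b_x(\psi(0))$. Finally, extend $m_x$ affinely over the arcs, on which it is then 1-Lipschitz.

\begin{proposition}\label{basic} The space $Z$ is proper and geodesic, it lies in a bounded neighbourhood of $X$, and $d/\sqrt2\leq d_Z\leq d$ on the vertices of $X$. The automorphism group of $X$ acts on $Z$ by isometries, and a group that acts geometrically on $X$ acts geometrically on $Z$. \end{proposition}

\begin{proof} Since $X$ is locally finite, only finitely many charts on a given box take a given value at a given point. So $Z$ is a connected, locally finite complex with finitely many shapes of cells, and hence is proper and geodesic. Every point of $Z$ is within distance 10 of a vertex of $X$. The inequality $d_Z\leq d$ is clear. The other inequality holds because every $m_x$ is $\sqrt2$-Lipschitz on each cell, and so on $Z$.

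Automorphisms of $X$ act by composition with charts. If a group has finitely many orbits of vertices in $X$ and finite vertex stabilizers, then it has finitely many orbits of cells in $Z$ and finite cell stabilizers. \end{proof}

\subsubsection*{A Lipschitz Function}

Define linear forms $\ell_0(a,b)=a+b$ and
\[\ell_1=a,\ \ \ell_2=b\ \textrm{ in case (T)},\qquad \ell_1=a-b,\ \ \ell_2=b-a\ \textrm{ in case (Q)}.\]
The three forms have the same Euclidean norm, and $\ell_1,\ell_2$ make the same angle with $\ell_0$. Call a pair $\alpha,\beta\geq0$ \emph{admissible} if $\alpha\ell_0+\beta\ell_1$ has Euclidean norm 1. Then the forms $\alpha\ell_0+\beta\ell_i$ and $\beta\ell_0+\alpha\ell_i$ all have norm 1. Writing $M=\max(\ell_1,\ell_2)$, we get
\begin{equation}\label{forms}
\alpha\ell_0(v)+\beta M(v)\leq|v|,\qquad \beta\ell_0(v)+\alpha M(v)\leq|v|
\end{equation}
for all $v$. Taking $v=e_1$ gives $\alpha+\beta\leq1$.

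\begin{proposition}\label{calibration} Let $x,y$ be vertices of $X$, and let $\alpha,\beta$ be admissible. The function $f=\alpha m_x-\beta m_y$ is 1-Lipschitz on every cell of $Z$, except possibly on the squares $([0,1]^2,\psi)$ with $\psi(0)\in I(x,y)$. \end{proposition}

\begin{proof} On edges and arcs this follows from $\alpha+\beta\leq1$. Consider a square with $\psi(0)\notin I(x,y)$. Let $p$ be an interior point of it, on neither diagonal, at which $m_x$ and $m_y$ are differentiable. Almost every point is of this kind, so it suffices to show that $\partial_vf(p)\leq N(v)$ for all $v=(a,b)$. If $ab<0$, then $\partial_vf(p)\leq(\alpha+\beta)(|a|+|b|)\leq N(v)$.

Suppose that $a,b\geq0$. We always have $\partial_vm_x(p)\leq\ell_0(v)$. We claim that
\[\partial_vm_x(p)\leq M(v),\quad\textrm{unless }(-2,-2)\textrm{ is rising for }x.\]
Let $t$ attain the minimum that defines $m_x(p)$. If $t>-3$, then for small $s>0$ we may use the parameter $t-s\min(a,b)$ at the point $p+sv$. This gives
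\[m_x(p+sv)\leq m_x(p)+s|a-b|\leq m_x(p)+sM(v).\]
If $t=-3$, we use the same parameter at $p+sv$. This gives $\partial_vm_x(p)\leq g_1a+g_2b$, where $g$ is the gradient of $h_x$ at $p-(3,3)$. The right side is at most $M(v)$ unless $g=(1,1)$. In that case $(-2,-2)$ is rising, by (\ref{corner}). This proves the claim.

In the same way $\partial_{-v}m_y(p)\leq\ell_0(v)$, and $\partial_{-v}m_y(p)\leq M(v)$ unless $(3,3)$ is falling for $y$. By Lemma \ref{interval}, the two exceptions do not both occur. So (\ref{forms}) gives
\[\partial_vf(p)=\alpha\,\partial_vm_x(p)+\beta\,\partial_{-v}m_y(p)\leq|v|=N(v).\]

If $a,b\leq0$, write $\partial_vf=\partial_{-v}(\beta m_y-\alpha m_x)$. The preceding argument applies with $x,\alpha$ and $y,\beta$ exchanged. \end{proof}

We can now show that $Z$ induces the Euclidean metric on flat regions. It will be important that the region need only extend far on one side of the segment. A \emph{half-disc on} $[p,q]$ means a closed half-disc of radius $20|p-q|$, centred at the midpoint of $[p,q]$, whose diameter contains $p$ and $q$.

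\begin{proposition}\label{flatZ} There is a constant $C_1$ with the following property. If $p,q$ are lattice points and a flat region $U$ contains the $C_1$-neighbourhood of a half-disc on $[p,q]$, then
\[\big|\,d_Z(\phi(p),\phi(q))-|p-q|\,\big|\leq25.\]
\end{proposition}

\begin{proof} We may assume that $q-p=(a,b)$ with $a\geq b\geq0$. Put $n=a+b$, so that $|p-q|\leq n\leq\sqrt2|p-q|$. Since $d_Z(\phi(p),\phi(q))\leq n$, we may also assume that $n\geq25$. Take $C_1=C_0+20$.

By Proposition \ref{flatX}, $\phi$ is a chart on $F^+$ for every face $F$ that meets $[p,q]$. So $[p,q]$ lifts to a path in $Y$, of length $N(a,b)=|p-q|$. Adding an arc at each end gives $d_Z(\phi(p),\phi(q))\leq|p-q|+16$.

For the lower bound, put $K=2n$ and
\[\bar x=p-(K,2K),\qquad \bar y=p+(3K,-2K).\]
Both points lie on the side of the line $pq$ where $\det(q-p,\,\cdot-p)<0$. We may assume that the half-disc is on this side, since otherwise we can exchange $p$ and $q$ and apply the symmetry $u\mapsto-u$. The half-disc then contains $\bar x$ and $\bar y$. Put $x=\phi(\bar x)$ and $y=\phi(\bar y)$. By Proposition \ref{flatX}, the distances between $x$, $y$, $\phi(p)$ and $\phi(q)$ are those of the lattice. Hence
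\[b_x(\phi(q))-b_x(\phi(p))=\ell_0(a,b),\qquad b_y(\phi(p))-b_y(\phi(q))=\ell_1(a,b),\]
\[b_x(\phi(p))+b_y(\phi(p))-d(x,y)\geq3K+3K-4K=2K.\]
By the last inequality, every vertex of $I(x,y)$ is at $d$-distance at least $K$ from $\phi(p)$.

A geodesic of $Z$ from $\phi(p)$ to $\phi(q)$ has length at most $n$. If it meets a square $([0,1]^2,\psi)$, then $d(\phi(p),\psi(0))\leq\sqrt2(n+10)<K$. So it avoids the exceptional squares of Proposition \ref{calibration}.

Finally, as $a\geq b\geq0$, the direction of $(a,b)$ lies between the Euclidean gradients of $\ell_0$ and $\ell_1$. So there is an admissible pair with $\alpha\ell_0(a,b)+\beta\ell_1(a,b)=|(a,b)|$. For the corresponding function $f$,
\[d_Z(\phi(p),\phi(q))\geq f(\phi(q))-f(\phi(p))=|p-q|.\qedhere\]
\end{proof}

\section{Limits of CAT(0) Diagrams}\label{limits}

We refer to \cite{BH} for CAT(0) spaces and ultralimits. We also use Kirchheim's theorem \cite{Ki}. For a Lipschitz curve $c$ in a metric space and almost every $s$, there is a number $\lambda(s)$, the \emph{speed}, such that
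\[d(c(s+u),c(s+u'))=\lambda(s)|u-u'|+o(|u|+|u'|).\]
The length of $c$ is the integral of its speed. The \emph{blow-up} of a space $D$ at a point $o$ is the ultralimit of the pointed spaces $(D,jd,o)$, for $j\in\mathbb N$, along a fixed non-principal ultrafilter.

\begin{lemma}\label{halfplane} Let $c$ be a rectifiable Jordan curve in a complete CAT(0) space $D$, parametrized by arc length. For almost every $s$, the curve $\ell(u)=\lim_j c(s+u/j)$ in the blow-up at $c(s)$ is a geodesic line that bounds a convex flat half-plane. \end{lemma}

\begin{proof} Put $F_t(s)=d(c(s),c(t))$. We first show that for almost every $s$ there is a $t\neq s$ such that $F_t'(s)$ exists and $|F_t'(s)|<1$.

Any four points of a CAT(0) space satisfy
\[d(p,o')^2+d(q,o)^2-d(p,o)^2-d(q,o')^2\leq2\,d(p,q)\,d(o,o').\]
This is the Cauchy--Schwarz inequality in the plane, and the general case follows from the four point condition \cite[II.1.11]{BH}. So $F_t^2-F_{t'}^2$ is Lipschitz with constant $2d(c(t),c(t'))$. For almost every $s$, the function $F_t^2$ is differentiable at $s$ for all $t$ in a countable dense set. It is then differentiable at $s$ for all $t$, and the derivative is continuous in $t$. As $c$ is injective, $t\mapsto F_t'(s)$ is continuous on the connected set $\{t\neq s\}$. If it takes no value in $(-1,1)$, then it is identically $1$ or identically $-1$.

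Suppose that it is identically 1 for a set of $s$ of positive measure. Let $s_0$ be a density point of this set, and take $t$ slightly larger than $s_0$. Since $|F_t'|\leq1$, we get $F_t(t)-F_t(s_0)=\int_{s_0}^tF_t'>0$. This is absurd, as $F_t(t)=0$. The value $-1$ is excluded by reversing the orientation.

Now fix $s$ and $t$ with $k=F_t'(s)\in(-1,1)$, such that $c$ has speed 1 at $s$. Then $\ell$ is a geodesic line. Put $o=c(t)$. The functions $j\,(d(o,\cdot)-d(o,c(s)))$ converge to a 1-Lipschitz function $B$ on the blow-up, with $B(\ell(u))=ku$. The geodesics from $c(s+u/j)$ to $o$ converge to a ray $r_u$ starting at $\ell(u)$, along which $B$ decreases at unit rate. By convexity of the metric, these rays are asymptotic to one another. We have
\[d(\ell(u+u'),r_u(1))\geq1+ku'\quad\textrm{for all }u'\in\R.\]
By the first variation formula \cite[II.3.6]{BH}, $r_u$ makes an angle of at least $\arccos(-k)$ with the positive direction of $\ell$, and at least $\arccos k$ with the negative direction. So the triangle with sides $r_{-m}$, $\ell([-m,m])$ and $r_m$ has angle sum at least $\pi$. By \cite[II.9.3]{BH}, its convex hull is a flat half-strip with angles $\arccos(\pm k)\in(0,\pi)$. The union of these half-strips, as $m\rightarrow\infty$, is the required half-plane. \end{proof}

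\begin{lemma}\label{approx} Let $D$ be an ultralimit of pointed minimal diagrams $\Delta_n$, rescaled by $1/a_n$, where $a_n\rightarrow\infty$ along the ultrafilter $\omega$. Let $H\subset D$ be a convex flat half-plane. Let $z=\lim_\omega z_n$ be a point of $H$ at distance more than $R>0$ from its edge. Then for $\omega$-almost all $n$, the open ball $B(z_n,Ra_n)$ is a flat region, isometric to a Euclidean disc. \end{lemma}

\begin{proof} Call a point of $\Delta_n$ \emph{singular} if it is on the boundary circuit or has total angle more than $2\pi$. In the second case the total angle is at least $2\pi+\pi/3$. An open ball without singular points is a Euclidean disc, since its exponential map is a bijective local isometry between convex sets. Such a ball is a flat region.

We first show that for each point $w$ of $H$ off the edge, there are $\rho>0$ and points $w_n\rightarrow w$ such that $B(w_n,\rho a_n)$ has no singular points, for almost all $n$. Take an equilateral triangle in $H$ centred at $w$, and geodesic triangles in $\Delta_n$ that converge to it. Let $T_n$ be the geodesic triangle spanned by the midpoints of their sides. At a vertex of $T_n$, the straight angle of the outer triangle is at most the sum of the angle of $T_n$ and two other angles. Those two are at most their comparison angles, which tend to $\pi/3$. So each angle of $T_n$ is at least $\pi/3-o(1)$.

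As its angles are positive and geodesics are unique, $T_n$ is a simple closed curve. It therefore bounds a disc $P_n$ in the contractible planar complex $\Delta_n$. The interior angle of $P_n$ is at least $\pi/3-o(1)$ at the three corners, and at least $\pi$ at its other boundary points. By the Gauss--Bonnet formula, the total excess of angle at the interior points of $P_n$ is $o(1)$. Hence the interior of $P_n$ has no singular points.

By Sperner's lemma, $P_n$ contains a point $w_n$ equidistant from the three sides of $T_n$. The geodesics from a vertex of $T_n$ to the opposite side sweep out a null-homotopy of $T_n$, so they cover $P_n$. Thus $\lim_\omega w_n$ lies in the flat triangle bounded by $\lim_\omega T_n$, and is equidistant from its sides. So $\lim_\omega w_n=w$. If $\rho$ is less than the inradius of this triangle, then $B(w_n,\rho a_n)$ lies in the interior of $P_n$, as required.

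It follows that small balls of $D$ about $w$ are Euclidean discs. They contain the discs of $H$ with the same centre and radius, and so coincide with them. Thus $H$ is a neighbourhood of each of its points off the edge. As $H$ is closed, a geodesic of length at most $R$ from $z$ cannot leave $H$, nor can it reach the edge. If $B(z_n,Ra_n)$ contained a singular point for almost all $n$, the limit of these points would be a point $w\in H$ off the edge. This contradicts the first part of the proof. \end{proof}

The last lemma of this section is well known; compare \cite{LW}.

\begin{lemma}\label{simple} Let $W$ be a geodesic space. If every geodesic triangle in $W$ that is a simple closed curve satisfies the CAT(0) inequality, then $W$ is CAT(0). \end{lemma}

\begin{proof} Two distinct geodesics with the same ends contain subsegments that form a simple closed curve. This curve is a triangle whose comparison triangle is degenerate, so it violates the CAT(0) inequality. Hence geodesics are unique. Every triangle is then a tripod, or a simple triangle with segments attached at its vertices.

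By \cite[II.1.7]{BH}, it suffices to show that each angle is at most its comparison angle. This is clear for tripods, and at the free end of an attached segment. For the remaining angles, it is enough to see that attaching a segment at another vertex does not decrease the comparison angle. The Euclidean angle $\theta$ between sides $b$ and $c$, opposite to a side $a$, satisfies
\[1-\cos\theta=\frac{a+b-c}{2b}\cdot\frac{a-b+c}{c}.\]
Increasing $a$ and $c$ by the same amount fixes the first factor. It does not decrease the second, because $a-b+c\leq2c$. \end{proof}

\section{Asymptotic Cones of $Z$}\label{proof}

For a diagram $\Delta$, we now use $\phi$ for the map that sends each point to the image of a nearest vertex. It satisfies $d_Z(\phi(u),\phi(v))\leq C\,d_\Delta(u,v)+C$, for an absolute constant $C$.

Let $D$ be an ultralimit of rescaled minimal diagrams, as in Lemma \ref{approx}. Let $W$ be the ultralimit of the spaces $(Z,d_Z/a_n)$, based at the images of the base points. Then $D$ is a complete CAT(0) space, and the maps $\phi$ induce a Lipschitz map $\Phi:D\rightarrow W$. We call $\Phi$ a \emph{limit of diagrams}. Any index set is allowed here, provided $\lim_\omega a_n=\infty$. With this convention, the map induced by $\Phi$ between the blow-ups at $o$ and $\Phi(o)$ is again a limit of diagrams. It is indexed by pairs $(j,n)$, with the product ultrafilter and the scales $a_n/j$.

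\begin{proposition}\label{length} A limit of diagrams $\Phi:D\rightarrow W$ preserves the length of every arc of every rectifiable Jordan curve in $D$. \end{proposition}

\begin{proof} Parametrize the curve $c$ by arc length. Let $s$ be a point at which the conclusion of Lemma \ref{halfplane} holds, and at which $\Phi\circ c$ has a speed $\lambda$. It suffices to show that $\lambda=1$.

Pass to the blow-up at $c(s)$. We obtain a limit of diagrams $\Phi'$, and a line $\ell$ that bounds a flat half-plane $H$, such that $d(\Phi'(\ell(0)),\Phi'(\ell(1)))=\lambda$.

For $\eta>0$, let $p,q\in H$ be the points at height $\eta$ above $\ell(0)$ and $\ell(1)$. The half-disc on $[p,q]$ that lies away from $\ell$ is a compact subset of the open half-plane. So it is contained in an open disc of $H$ whose closure misses $\ell$. By Lemma \ref{approx}, this disc is a limit of round flat regions $U_n$ in the diagrams that define $\Phi'$. Choose lattice points $p_n,q_n\in U_n$ converging to $p,q$. Since the scales tend to infinity, $U_n$ contains the $C_1$-neighbourhood of a half-disc on $[p_n,q_n]$ for almost all $n$. Proposition \ref{flatZ} now gives $d(\Phi'(p),\Phi'(q))=d(p,q)=1$. Letting $\eta\rightarrow0$, we conclude that $\lambda=1$. \end{proof}

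\begin{theorem}\label{cones} Every asymptotic cone of $Z$ is CAT(0). \end{theorem}

\begin{proof} Let $W$ be an asymptotic cone of $Z$, with ultrafilter $\omega$ and scaling sequence $(a_n)$. It is a geodesic space. By Lemma \ref{simple}, it suffices to consider a geodesic triangle that is a simple closed curve. Parametrize it by arc length, as a map $T:S\rightarrow W$ from a circle.

We first write $T$ as a limit of closed edge paths. Represent the image of each dyadic point of $S$ by a sequence of vertices of $X$. Joining the representatives of $2^m$ equally spaced points by geodesics of $X$ gives loops $S\rightarrow X$. For each $m$ these are $2a_n$-Lipschitz for almost all $n$, by Proposition \ref{basic}. Letting $m$ tend to infinity slowly with $n$, we obtain $2a_n$-Lipschitz loops $\gamma_n$ that converge to $T$.

Let $\Delta_n$ be a minimal diagram for $\gamma_n$, based at a boundary point. We obtain a limit of diagrams $\Phi:D\rightarrow W$. The boundary circuits converge to a Lipschitz loop $c:S\rightarrow D$ with $\Phi\circ c=T$. As $T$ is injective, $c$ is a rectifiable Jordan curve. By Proposition \ref{length}, it is parametrized by arc length.

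We claim that the three sides of $c$ are geodesics. Let $J\subset S$ be the interval corresponding to one side. If the geodesic of $D$ between the ends of $c(J)$ is not $c(J)$, it has a subsegment $\delta$ that meets $c(J)$ only in its two endpoints $c(s)$ and $c(s')$. Then $\delta$ and $c([s,s'])$ form a rectifiable Jordan curve. By Proposition \ref{length} and the uniqueness of geodesics in $D$,
\[|s-s'|=d(T(s),T(s'))\leq\textrm{length}(\Phi\circ\delta)=\textrm{length}(\delta)<|s-s'|.\]
This contradiction proves the claim. So $c$ is a geodesic triangle in $D$, with the same comparison triangle as $T$.

Now let $s,s'\in S$, and let $\delta$ be the geodesic from $c(s)$ to $c(s')$. It meets each side of $c$ in a connected set. Hence it is a concatenation of finitely many segments, each of which either lies in $c$ or meets $c$ only at its two ends. Every one of them is an arc of a rectifiable Jordan curve. By Proposition \ref{length},
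\[d(T(s),T(s'))\leq\textrm{length}(\Phi\circ\delta)=d(c(s),c(s')).\]
Since $D$ is CAT(0), the right side is at most the distance between the comparison points. So $T$ satisfies the CAT(0) inequality. \end{proof}

\begin{corollary}\label{groups} Systolic groups and quadric groups are asymptotically CAT(0). In particular, every asymptotic cone of such a group, with a word metric, is bilipschitz homeomorphic to a CAT(0) space. \end{corollary}

\begin{proof} A complex with a geometric action is locally finite, so Proposition \ref{basic} and Theorem \ref{cones} apply to its 1-skeleton. The group is quasi-isometric to $Z$, which gives the second statement. \end{proof}

\begin{corollary}\label{examples} Groups with a finite $C(6)$, graphical $C(6)$ or $C(4)$--$T(4)$ presentation, and Artin groups of large type, are asymptotically CAT(0). \end{corollary}

\begin{proof} Groups with a finite $C(6)$ or graphical $C(6)$ presentation are systolic, by Wise \cite{Wi} and by Osajda and Prytu{\l}a \cite{OPr}. Groups with a finite $C(4)$--$T(4)$ presentation are quadric, by Hoda \cite{Ho}. Artin groups of large type are systolic, by Huang and Osajda \cite{HO}. \end{proof}

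\section{Further Questions}

\noindent \textbf{The size of the error. } By Theorem \ref{cones} and Kar's characterization, triangles of diameter $r$ in $Z$ satisfy the CAT(0) inequality up to an error $o(r)$. Our proof passes to limits and gives no rate. On the other hand, the error in Proposition \ref{flatZ} is bounded, and the metrics of \cite{DMS} have an error of order $\sqrt r$.

\begin{question} Do triangles of diameter $r$ in $Z$ satisfy the CAT(0) inequality up to an error $O(\sqrt r)$? \end{question}

\noindent \textbf{Other combinatorial conditions. } Sections \ref{limits} and \ref{proof} use little beyond Proposition \ref{flatZ} and the fact that minimal diagrams are CAT(0) complexes of regular cells. Sections \ref{charts} and \ref{space}, by contrast, depend on the lattice structure of flat regions. It would be interesting to know how far this can be relaxed.

\begin{question} Are all two-dimensional Artin groups asymptotically CAT(0)? What about groups acting geometrically on weakly systolic complexes? \end{question}

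\end{document}
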